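\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\trop}{\mathfrak{trop}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\med}{median}
\DeclareMathOperator{\Spec}{Spec}

\title{Family Floer SYZ duality for $A_n$ singularity via a median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yuan's theorem that the $A_n$-resolution is SYZ mirror to the $A_n$-smoothing, with matching singular loci, integral affine structures and quantum corrections. The dual fibration is written as a single median of $2n+3$ numbers, and one counting argument shows that it is the tropicalization map on each of $n+2$ torus charts. On the symplectic side, a period integral gives the affine structure, and one disk count gives both coordinates of every wall-crossing map. All smoothings are treated at once, including those with colliding singular fibers.
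\end{abstract}

\tableofcontents

\section{Introduction}

Strominger, Yau and Zaslow \cite{SYZ} proposed that mirror Calabi--Yau manifolds carry dual torus fibrations over one base. Kontsevich and Soibelman \cite{KS} placed the dual fibration in non-archimedean geometry and gave a model for it near a focus-focus point. Building on ideas of Fukaya and Tu, Yuan \cite{YFF} used family Floer theory to attach a canonical dual to the smooth part of a Lagrangian fibration. He then formulated a precise SYZ conjecture that includes the singular fibers \cite{Yloc}.

For the smoothing of the $A_n$ singularity, the mirror \emph{space} was found by Auroux's wall-crossing method \cite{Aur}; see Chan--Ueda \cite{CU}, Lau \cite{Lau} and Abouzaid--Auroux--Katzarkov \cite{AAK}. The duality of the singular \emph{fibrations} is the main theorem of Yuan's paper \cite{YAn}, and we know of no other proof of it. Groman--Varolgunes \cite{GV} and Groman \cite{Gro} also extend mirror fibrations over singular values, but their mirrors are built from relative symplectic cohomology.

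The purpose of this paper is to prove Yuan's theorem by a much shorter argument.

\subsection{Main result}

Let $\Lambda=\C((T^{\R}))$ be the Novikov field, with valuation $\val$ and norm $e^{-\val}$. The non-archimedean terms in the following definition are recalled in \S\ref{ss_review}.

\begin{defn}[\cite{Yloc,YAn}]\label{defn_SYZ}
Let $\pi:X\to B$ be a Lagrangian fibration whose fibers are graded by a holomorphic volume form. Let $f:\mathscr Y\to B$ be a tropically continuous surjection from a Berkovich space over $\Lambda$. Then $(\mathscr Y,f)$ is \emph{SYZ mirror} to $(X,\pi)$ if:
\begin{enumerate}[(i),itemsep=0pt]
\item the singular loci of $\pi$ and $f$ are the same set $\Delta\subset B$;
\item their restrictions $\pi_0,f_0$ over $B_0=B\setminus\Delta$ define the same integral affine structure;
\item $f_0$ is isomorphic over $B_0$ to the canonical dual affinoid torus fibration $\pi_0^\vee$ of $\pi_0$.
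\end{enumerate}
A variety $Y$ is called SYZ mirror to $X$ if $Y^\an$ contains such a $\mathscr Y$ of the same dimension.
\end{defn}

On the A-side, let $h(z)=\prod_{j=0}^n(z-a_j)$ have distinct nonzero complex roots. The \emph{$A_n$-smoothing} is
\[
X=\{(u,v,z)\in\C^2\times\C^*\mid uv=h(z)\},
\]
with the K\"ahler form $\omega$ induced from $\C^3$. It carries the fibration of Goldstein and Gross \cite{Gol,Gross}:
\[
\pi:X\to B=\R\times\R_{>0},\qquad \pi=(s,r)=\big(\tfrac12(|u|^2-|v|^2),\,|z|\big).
\]
With $d^2z$ denoting Lebesgue measure, put
\begin{equation}\label{eq_psi}
\psi(s,r)=\frac1{2\pi}\int_{|z|\le r}\Big(1+\frac{|h'(z)|^2}{2\sqrt{s^2+|h(z)|^2}}\Big)\,d^2z,
\qquad \Psi(s,r)=(s,\psi(s,r)).
\end{equation}

On the B-side, the \emph{$A_n$-resolution} is the toric surface $Y_\Sigma$ over $\Lambda$ whose maximal cones are spanned by consecutive vectors among $(0,1),(1,1),\dots,(n+1,1)$. Let $1+y$ and $w_k$ be the characters of weights $(0,1)$ and $(1,-k)$, for $0\le k\le n+1$. Set
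\[
Y=Y_\Sigma\setminus\{y=0\},\qquad \mathscr Y=\{|w_0|<1\}\subset Y^\an .
\]
On $Y^\an$ consider the functions
\begin{equation}\label{eq_m}
\begin{gathered}
c_k=\val(w_k)+k\min\{0,\val(y)\},\qquad \psi_j=\psi(\val(y),|a_j|),\\
m=\med(c_0,\dots,c_{n+1},\psi_0,\dots,\psi_n).
\end{gathered}
\end{equation}

\begin{thm}[Yuan \cite{YAn}]\label{thm_main}
The $A_n$-resolution is SYZ mirror to the $A_n$-smoothing. More precisely, for every choice of $a_0,\dots,a_n$, the map
\begin{equation}\label{eq_f}
f=\Psi^{-1}\circ(\val(y),m):\ \mathscr Y\to B
\end{equation}
makes $(\mathscr Y,f)$ SYZ mirror to $(X,\pi)$, with $\Delta=\{(0,|a_j|)\mid 0\le j\le n\}$.
\end{thm}

The formula (\ref{eq_f}) defines the same map as the one in \cite{YAn}; see Appendix \ref{s_app}. The proof has three steps, and each replaces a longer part of the original.

First, we integrate the Liouville form over two loops to obtain action coordinates (\S\ref{s_A}). This replaces the computation of relative homology groups and their monodromy by intersection theory.

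Second, we count disks in a partial compactification whose superpotential is $w_0+T^Ay$, where the area $A$ is a free parameter (\S\ref{s_Floer}). The gluing maps must preserve both terms, and this determines them. In \cite{YAn} only the first term appears, and the invariance of $y$ is attributed to the circle symmetry. Here no equivariant Floer theory is needed. Reading gluing maps from superpotentials is the method of \cite{Aur,Yloc}. The compactification is a blow-up of the kind used in \cite{AAK}, where $y$ already occurs as a superpotential.

Third, we cover $Y$ by the $n+2$ tori with coordinates $(y,w_k)$, as one does for cluster varieties \cite{GHK}. On the relevant part of the $k$-th torus the median equals $c_k$ (\S\ref{s_B}). This one fact gives the smoothness of $f_0$, its affine structure and its identification with $\pi_0^\vee$. It replaces the embedding of $B$ into $\R^{n+3}$, the case analyses of the image and of the smooth locus, and the proof that the glued mirror injects into $Y^\an$.

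No step requires the $|a_j|$ to be distinct, and no result of \cite{YAn} is used. We do use the general family Floer construction, since condition (iii) is stated in terms of it.

\section{Lagrangian fibration and its integral affine atlas}\label{s_A}

\subsection{Fibers and chambers}

The fiber $L_q$ over $q=(s,r)$ is given in $X$ by
\begin{equation}\label{eq_fiber}
|z|=r,\qquad |u|^2=\rho+s,\qquad |v|^2=\rho-s,\qquad\text{where }\rho=\sqrt{s^2+|h(z)|^2}.
\end{equation}
Over each point of the circle $|z|=r$, it consists of one orbit of the action $(e^{i\vartheta}u,e^{-i\vartheta}v,z)$. Let $\xi$ be the generator of this action. The fixed points are the points $(0,0,a_j)$, and $(s,z)$ is a submersion away from them. Hence the singular locus of $\pi$ is the set $\Delta$ of Theorem \ref{thm_main}, and $L_q$ is a torus for $q\in B_0$.

Frame this torus by $(\xi,\eta)$, where $\eta$ is any vector field on $L_q$ with $d\arg z(\eta)=1$. The form $\iota_\xi\omega=-ds$ vanishes on $L_q$. The holomorphic volume form
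\[
\Omega=d\log u\wedge d\log z=-d\log v\wedge d\log z
\]
satisfies $\Omega(\xi,\eta)=-1$. So $L_q$ is special Lagrangian, and in particular graded. We give it the spin structure defined by this frame, which is the standard one on a torus.

Number the roots so that $r_j=|a_j|$ is nondecreasing, and put $r_{-1}=0$ and $r_{n+1}=\infty$. For $0\le k\le n+1$, define
\[
R_k=\R\times(r_{k-1},r_k),\qquad U_k=R_k\cup\{s\ne0\}\subset B .
\]
We call $R_k$ a \emph{chamber}; it is empty if $r_{k-1}=r_k$. The union of the chambers is dense in $B$, and the open sets $U_k$ cover $B_0$.

\subsection{Action coordinates from periods}

Let $q\in U_k$, and let $\sigma\in H_1(L_q)$ be the class of an orbit. Let $\gamma_k\in H_1(L_q)$ be the class along which $z$ winds once and
\[
u\text{ winds $0$ times if }s\ge0,\qquad v\text{ winds $k$ times if }s\le0 .
\]
By (\ref{eq_fiber}), the coordinate in question has no zero on $L_q$. Over $R_k$ the two conditions are equivalent, because $uv=h(z)$ winds $k$ times. Thus $(\sigma,\gamma_k)$ is a basis of $H_1(L_q)$ that varies continuously over $U_k$.

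\begin{prop}\label{prop_action}
The map $\Psi$ is a homeomorphism from $B$ onto $\R\times\R_{>0}$. Let $\lambda$ be the standard primitive of $\omega$. The periods of $\lambda/2\pi$ over $(\sigma,\gamma_k)$ are
\begin{equation}\label{eq_chi}
\chi_k(s,r)=\big(s,\ \psi(s,r)-k\min\{0,s\}\big).
\end{equation}
Hence the maps $\chi_k:U_k\to\R^2$ form an atlas for the integral affine structure of $\pi_0$.
\end{prop}

\begin{proof}
The integrand in (\ref{eq_psi}) lies between $1$ and the locally integrable function $1+|h'|^2/(2|h|)$. So $\psi$ is continuous, and it increases strictly from $0$ to $\infty$ with $r$. This proves the first claim and shows that $\chi_k$ is injective.

Consider the $1$-form
\[
\theta_s=\tfrac12|z|^2\,d\arg z+\tfrac12(\rho-|s|)\,d\arg h
\]
on the $z$-plane. It is smooth if $s\neq0$. If $s=0$, it is smooth away from the roots of $h$ and bounded near them. Its differential is the integrand of (\ref{eq_psi}), so $\oint_{|z|=r}\theta_s=2\pi\psi(s,r)$ for $(s,r)\in B_0$.

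Now substitute (\ref{eq_fiber}) and $d\arg u+d\arg v=d\arg h$ into
\[
\lambda=\tfrac12\big(|u|^2d\arg u+|v|^2d\arg v+|z|^2d\arg z\big).
\]
This gives $\lambda|_{L_q}=\theta_s+s\,d\arg u$ for $s\ge0$, and $\lambda|_{L_q}=\theta_s-s\,d\arg v$ for $s\le0$. Integrating over $\sigma$ and $\gamma_k$ gives (\ref{eq_chi}). By the Arnold--Liouville theorem, these periods are action coordinates.
\end{proof}

\section{Quantum correction and gluing maps}\label{s_Floer}

\subsection{Non-archimedean fibrations and family Floer mirrors: review}\label{ss_review}

Let $\trop=(\val(y_1),\val(y_2)):(\mathbb G_m^2)^\an\to\R^2$, and let $f:\mathscr Y\to B$ be continuous. A point of $B$ is \emph{smooth} for $f$ if, over some neighborhood of it, $f$ is isomorphic to $\trop^{-1}(V)\to V$ with $V\subset\R^2$ open. The other points form the \emph{singular locus}. Over the smooth points, $f$ is called an \emph{affinoid torus fibration}, and the local identifications with the sets $V$ form an integral affine atlas \cite[\S4.1, Theorem 1]{KS}.

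As in \cite{YAn}, $f$ is \emph{tropically continuous} if it has locally the form $\phi(\val(g_1),\dots,\val(g_N))$. Here the $g_i$ are nonzero rational functions, and $\phi$ is continuous on an open subset of $[-\infty,\infty]^N$.

We now recall the construction of $\pi_0^\vee$. Let $M$ be a K\"ahler surface with a plurisubharmonic exhaustion function. Let $\pi_0$ be a smooth fibration of an open subset of $M$ by spin Lagrangian tori, over a connected base. Assume that the fibers bound no holomorphic stable disk of negative Maslov index. Assume also that they are \emph{properly unobstructed}, meaning that the part of the curvature $\mathfrak m_0$ contributed by Maslov-$0$ classes vanishes.

Choose a sufficiently fine cover of the base by convex open sets $V_i$, arbitrary points $q_i\in V_i$, and action coordinates $\kappa_i:V_i\to\R^2$. These coordinates identify $H_1(L_{q_i})$ with $\mathbb Z^2$. Write $E(\beta)=\frac1{2\pi}\int_\beta\omega$, and let $\mu(\beta)$ be the Maslov index.

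\begin{thm}[{Yuan \cite{YFF}; see also \cite[\S4]{Yloc}}]\label{thm_FF}
The canonical dual fibration $\pi_0^\vee$ is obtained by gluing the fibrations $\trop^{-1}(\kappa_i(V_i))\to V_i$ along analytic isomorphisms $\Phi_{ij}$ over $V_i\cap V_j$, from the $i$-th piece to the $j$-th. Up to isomorphism, it is independent of the choices. Moreover:
\begin{enumerate}[(a)]
\item $\Phi_{ij}$ is constructed from the Maslov-$0$ stable disks on the fibers near $V_i\cup V_j$. It does not change if $M$ is enlarged to another such surface without adding any of these disks.
\item $\Phi_{ij}^*W_j=W_i$, where
\[
W_i=\sum_{\mu(\beta)=2}\mathsf n_\beta\,T^{E(\beta)-\langle\partial\beta,\kappa_i(q_i)\rangle}\,y^{\partial\beta}
\]
is the superpotential of $L_{q_i}$ in $M$, and $y^{(a,b)}=y_1^ay_2^b$.
\end{enumerate}
\end{thm}

We need the counts $\mathsf n_\beta$ only when $L_{q_i}$ bounds no nonconstant Maslov-$0$ stable disk and all its Maslov-$2$ stable disks are regular disks. Then $\mathsf n_\beta$ is the degree of the evaluation map on the space of disks of class $\beta$ with one boundary marked point.

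Three further general facts will be used.
\begin{enumerate}[(F1),itemsep=2pt]
\item Let $\Omega$ be a meromorphic volume form with no zeros and with polar divisor $D$. For a special Lagrangian in the complement of $D$, one has $\mu(\beta)=2\,\beta\cdot D$ \cite[Lemma 3.1]{Aur}.
\item In a connected family of closed graded spin Lagrangians, if one member bounds no nonconstant stable disk of Maslov index $\le0$, then all members are properly unobstructed \cite[Theorem 1.1]{Yun}.
\item The disk $\zeta\mapsto(\zeta,1)$ in $(\C\times\C^*,S^1\times S^1)$ is regular. It counts with sign $+1$ for the standard spin structure and either orientation of the torus \cite{CO}.
\end{enumerate}

\subsection{A partial compactification of the $A_n$ smoothing}\label{ss_hat}

Fix an open disk $B'$ with compact closure in $B_0$. Choose $C$ so that the fibers over its closure lie in the Stein manifold $X_C=X\cap\{|v|<C\}$. For any $A>C^2/2$, choose an area form on $\mathbb P^1$ of total area $2\pi A$ that is standard on $\{|v|\le C\}$. Let
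\[
\widehat X_A=\text{the closure of $X$ in }\C_u\times\mathbb P^1_v\times\C_z ,
\]
with the restriction of the product K\"ahler form.

Where $v\neq\infty$, this is the smooth surface $uv=h(z)$ in $\C^3$. Where $v\ne0$, it is a plane with coordinates $(1/v,z)$. So $\widehat X_A$ is smooth, and $\Omega$ has no zeros on it and has polar divisor
\[
D=\{z=0\}+\{v=\infty\}.
\]
The function $|u|^2+|z|^2$ is a plurisubharmonic exhaustion. Both $X$ and $\widehat X_A$ contain $X_C$ as an open K\"ahler submanifold.

On a holomorphic sphere in $\widehat X_A$, the functions $u$ and $z$ are constant. A nonconstant sphere therefore covers one of the curves $S_j=\{u=0,\ z=a_j\}$, and $S_j\cdot D=1$.

\begin{lem}\label{lem_zero}
Let $q\in B'$. In $X$ and in $\widehat X_A$, every stable disk on $L_q$ has Maslov index $\ge0$. Those of index $0$ lie in $X_C$, and they are constant if $q$ lies in a chamber.
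\end{lem}

\begin{proof}
By (F1) and positivity of intersections, the index is nonnegative, and a stable disk of index $0$ consists of disks that miss $D$. On such a disk $|v|<C$ by the maximum principle. The function $z$ has no zero and has constant modulus on the boundary, so it is constant. If $q$ lies in a chamber, then $uv=h(z)$ is a nonzero constant. The same reasoning then applies to $u$, by (\ref{eq_fiber}).
\end{proof}

By (F2), all smooth fibers are properly unobstructed in $X$. This condition involves only Maslov-$0$ disks, so it also holds over $B'$ in $X_C$ and in $\widehat X_A$. Apply Theorem \ref{thm_FF}(a) to $X_C\subset X$ and to $X_C\subset\widehat X_A$. We conclude that \emph{over $B'$, the surfaces $X$ and $\widehat X_A$ have the same gluing maps, for every $A$}.

\begin{rmk}
In \cite{YAn}, unobstructedness is deduced from complex conjugation, which preserves $X$ only when $h$ has real coefficients. The use of (F2) avoids this restriction.
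\end{rmk}

\subsection{Local superpotentials}

The two kinds of disks below are known; compare \cite{Aur,Lau,AAK}. We include the count in full.

\begin{prop}\label{prop_W}
For $q\in B'\cap R_k$, the superpotential of $L_q$ in $\widehat X_A$, in the chart $\chi_k$, is
\[
W=y_2(1+y_1)^k+T^Ay_1 .
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem_zero}, a stable disk of index $2$ has exactly one nonconstant component. Since $L_q$ misses every $S_j$, this component is a disk $\varphi$, and it meets $D$ exactly once. Let $\zeta$ be the coordinate on the unit disk.

\emph{Disks meeting $\{v=\infty\}$.} Here $z$ has no zero, so it is a constant $z_0$ with $|z_0|=r$. The curve $\{z=z_0\}$ is the $u$-plane, with $v=h(z_0)/u$. Up to reparametrization, $u=\sqrt{\rho+s}\,\zeta$. We get one circle of disks, parametrized by $\vartheta=\arg z_0$, with boundary class $\sigma$. The function $v$ maps each of them bijectively onto $\{|v|^2\ge\rho-s\}\subset\mathbb P^1$, so
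\[
E=\tfrac12(\rho+s)+A-\tfrac12(\rho-s)=A+s .
\]
The corresponding monomial is $T^Ay_1$.

\emph{Disks meeting $\{z=0\}$.} After a unique reparametrization, $z=r\zeta$. Then $u$ and $v$ are holomorphic functions of $z$ with $uv=h$. Hence
\[
u=e^{g(z)}\prod_{a\in I}(z-a)
\]
for a subset $I\subset\{a_0,\dots,a_{k-1}\}$ and a holomorphic function $g$. Conversely, each such $u$ gives a holomorphic $v=h/u$. The boundary condition $|u|^2=\rho+s$ prescribes $\operatorname{Re}g$ on $|z|=r$. By the Dirichlet problem, $g$ exists and is unique up to a constant $i\vartheta$. So each $I$ gives one circle of disks, with boundary class $\gamma_k+|I|\sigma$. These disks lie in $\{|v|<C\}$, where the K\"ahler form is $d\lambda$. Thus $E(\beta)=\langle\partial\beta,\chi_k(q)\rangle$ by Proposition \ref{prop_action}, and the monomial is $y_1^{|I|}y_2$.

\emph{Each circle of disks counts $+1$.} For any of these families $\varphi_\vartheta$, consider the holomorphic sections $\partial_\zeta\varphi$ and $\partial_\vartheta\varphi$ of $\varphi^*T\widehat X_A$. On one of them $dz$ is nowhere zero. The other lies in $\ker dz$ and is nowhere zero. For the second kind of disk, this is because $\partial_\vartheta\varphi=(iu,-iv,0)$ and $uv=h$ has simple zeros. So the two sections form a holomorphic frame.

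Along the boundary, $TL_q$ is framed by $i\zeta\partial_\zeta\varphi$ and $\partial_\vartheta\varphi$. One of these vectors is $\xi$, and $d\arg z=1$ on the other. Hence the frame identifies the linearized Cauchy--Riemann problem, with its spin structure, with that of (F3). Every disk is therefore regular and has sign $+1$. The boundaries of the disks in one family pass exactly once through each point of $L_q$, so the evaluation map has degree $1$.

Summing over $I$ gives the formula.
\end{proof}

\subsection{Gluing maps}

Take a locally finite cover of $B_0$ by disks $B'$ as in \S\ref{ss_hat}. For each of them, fix $C$ and \emph{two} different values of $A$. Choose the cover $\{V_i\}$ fine enough for Theorem \ref{thm_FF} in $X$ and in these auxiliary surfaces; near any point this is a finite number of conditions. We also require that two overlapping sets $V_i,V_j$ lie in a common $B'$, and that any $V_i$ meeting $\{s=0\}$ lies in a chamber.

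Pick $q_i\in V_i$ in a chamber $R_{k(i)}$. Then $V_i\subset U_{k(i)}$, so we may take $\kappa_i=\chi_{k(i)}$.

\begin{prop}\label{prop_glue}
With $k=k(i)$ and $l=k(j)$, the gluing map of $(X,\pi_0)$ is
\[
\Phi_{ij}(y_1,y_2)=\big(y_1,\ y_2(1+y_1)^{k-l}\big).
\]
\end{prop}

\begin{proof}
By \S\ref{ss_hat}, $\Phi_{ij}$ is also the gluing map for $\widehat X_A$. So Theorem \ref{thm_FF}(b) and Proposition \ref{prop_W} give
\[
\Phi_{ij}^*\big(y_2(1+y_1)^l+T^Ay_1\big)=y_2(1+y_1)^k+T^Ay_1
\]
for both values of $A$. Subtracting the two identities gives $\Phi_{ij}^*y_1=y_1$. Then $(1+y_1)^l\,\Phi_{ij}^*y_2=(1+y_1)^ky_2$, and $1+y_1$ is not a zero divisor.
\end{proof}

\section{Explicit mirror space and dual fibration}\label{s_B}

\subsection{Torus charts for the $A_n$ resolution}

Let $\mathcal D_j\subset Y_\Sigma$ be the divisor of the ray through $(j,1)$. The union of these divisors is $\{1+y=0\}$, and two of them meet only if their indices are consecutive. We have
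\begin{equation}\label{eq_w}
w_l=w_k(1+y)^{k-l},\qquad \operatorname{div}(w_k)=\sum_{j=0}^{n+1}(j-k)\,\mathcal D_j .
\end{equation}
The zeros and poles of $w_k$ are disjoint, so $w_k$ is a morphism to $\mathbb P^1$. Hence the function $c_k:Y^\an\to[-\infty,\infty]$ of (\ref{eq_m}) is well defined and continuous. Since $w_{n+1}$ has no zeros, $c_{n+1}<\infty$.

The locus $\{w_k\ne0,\infty\}$ in $Y_\Sigma$ is the affine toric chart of the $k$-th ray, namely $\Spec\Lambda[1+y,w_k^{\pm1}]$. Its intersection with $Y$ is the torus
\[
\mathbb T_k=\Spec\Lambda[y^{\pm1},w_k^{\pm1}].
\]
Write $\trop_k=(\val(y),\val(w_k)):\mathbb T_k^\an\to\R^2$.

At every point of $Y^\an$,
\begin{equation}\label{eq_mono}
c_0\ge c_1\ge\dots\ge c_{n+1},\qquad\text{with equality throughout if }\val(y)\neq0 .
\end{equation}
Indeed, where $1+y\ne0$ we have $c_k-c_{k+1}=\val(1+y)-\min\{0,\val(y)\}$, so (\ref{eq_mono}) is the ultrametric inequality. On $\mathcal D_j$ we have
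\begin{equation}\label{eq_D}
\val(y)=0,\qquad c_k=+\infty\ \text{ for }k<j,\qquad c_k=-\infty\ \text{ for }k>j .
\end{equation}

\subsection{The median}

By Proposition \ref{prop_action}, $0<\psi_0\le\dots\le\psi_n<\infty$. Put $\psi_{-1}=0$ and $\psi_{n+1}=\infty$; these two are not entries of the median. Recall that $m$ is the $(n+2)$-th largest of its $2n+3$ entries.

\begin{lem}\label{lem_med}
Fix a point of $Y^\an$ and a number $c$ with $\psi_{k-1}<c<\psi_k$. Then
\[
m\ge c\iff c_k\ge c,\qquad\qquad m>c\iff c_k>c .
\]
In particular, $m=c$ if and only if $c_k=c$.
\end{lem}

\begin{proof}
We have $m\ge c$ exactly when at least $n+2$ entries are $\ge c$. Among $\psi_0,\dots,\psi_n$ there are $n+1-k$ such entries. So the condition is that at least $k+1$ of the $c_i$ are $\ge c$. By (\ref{eq_mono}), this means $c_k\ge c$. The same count works for $>$.
\end{proof}

The same count also shows that $m>0$ if and only if $c_0>0$, which is the condition defining $\mathscr Y$. Moreover $m<\infty$, because $c_{n+1}<\infty$. So (\ref{eq_f}) defines a map $f:\mathscr Y\to B$.

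This map is tropically continuous. Indeed, (\ref{eq_m}) and (\ref{eq_f}) express it as a continuous function of $(\val(y),\val(w_0),\dots,\val(w_{n+1}))$, defined on the open subset of $\R\times[-\infty,\infty]^{n+2}$ where the median lies in $(0,\infty)$.

\subsection{Smooth and singular points}

\begin{prop}\label{prop_chart}
For each $q\in U_k$, we have $f^{-1}(q)=\trop_k^{-1}(\chi_k(q))$ as subsets of $Y^\an$. Hence $f$ is an affinoid torus fibration over $B_0$, and the $\chi_k$ form an atlas for its integral affine structure.
\end{prop}

\begin{proof}
Let $q=(s,r)$, and let $x\in Y^\an$ be a point with $\val(y)=s$. We claim that, at $x$,
\[
m=\psi(q)\iff c_k=\psi(q).
\]
If $s\neq0$, the $n+2$ entries $c_i$ are equal and form a majority, so $m=c_k$. If $s=0$, then $q\in R_k$, so $\psi_{k-1}<\psi(q)<\psi_k$ and Lemma \ref{lem_med} applies.

The left side of the claim says that $x\in\mathscr Y$ and $f(x)=q$. The right side says that $\val(w_k)$ is the real number $\psi(q)-k\min\{0,s\}$. This means that $x\in\mathbb T_k^\an$ and $\trop_k(x)=\chi_k(q)$.

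Thus $f^{-1}(U_k)$ is the open subspace $\trop_k^{-1}(\chi_k(U_k))$ of $\mathbb T_k^\an$, and $\chi_k\circ f=\trop_k$ on it.
\end{proof}

\begin{prop}\label{prop_sing}
Every point of $\Delta$ lies in the image of $f$ and is singular for $f$.
\end{prop}

\begin{proof}
Let $p=(0,r_j)$. At the point $\mathcal D_j\cap\mathcal D_{j+1}$, formula (\ref{eq_D}) shows that $j+1$ of the $c_k$ equal $+\infty$ and the others equal $-\infty$. So $m=\psi_j$ there, and $f$ maps this point to $p$.

Suppose that $p$ is smooth for $f$. Choose a small round disk $O\subset B$ centered at $p$, inside an integral affine chart of $f$. Let $R_k$ and $R_l$ be the nonempty chambers just below and above $p$, so that $k<l$. The set $O\cap U_k$ is $O$ with one radius removed, so it is connected and dense in $O$. By Proposition \ref{prop_chart}, the continuous function $\psi-k\min\{0,s\}$ is affine on this set, and hence on $O$. The same holds with $l$ in place of $k$.

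Subtracting, we find that $\min\{0,s\}$ is affine on $O$. This is impossible, since it vanishes on a nonempty open subset of $O$ without vanishing identically.
\end{proof}

\subsection{Proof of the SYZ duality}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We have seen that the fibers of $\pi$ are graded and that $f$ is tropically continuous. Propositions \ref{prop_chart} and \ref{prop_sing} show that $f$ is surjective with singular locus $\Delta$, which is (i). Propositions \ref{prop_action} and \ref{prop_chart} give the same atlas for $\pi_0$ and $f_0$, which is (ii).

For (iii), use the cover $\{V_i\}$ of Proposition \ref{prop_glue}. By Proposition \ref{prop_chart}, the coordinates $(y_1,y_2)=(y,w_{k(i)})$ identify $f^{-1}(V_i)$ with $\trop^{-1}(\chi_{k(i)}(V_i))$ over $V_i$. By (\ref{eq_w}), the changes of coordinates are the maps $\Phi_{ij}$ of Proposition \ref{prop_glue}. So $f_0$ and $\pi_0^\vee$ are glued from the same pieces by the same maps.
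\end{proof}

\appendix
\section{Related topics}\label{s_app}

We recover two further statements of \cite{YAn}. Neither is needed for Theorem \ref{thm_main}.

\subsection{Comparison with order statistics}

For a number $c$, let $[c]_k$ be the $(k+1)$-th smallest of $c,\psi_0,\dots,\psi_n$. In homogeneous coordinates on $Y_\Sigma$, we have $w_k=\prod_jx_j^{j-k}$. So in our notation, the fibration of \cite{YAn} is $\mathbf j^{-1}\circ F$ on $\mathscr Y$, where
\[
F=\big([c_0]_0,\dots,[c_{n+1}]_{n+1},\val(y)\big),\qquad
\mathbf j(s,r)=\big([\psi(s,r)]_0,\dots,[\psi(s,r)]_{n+1},s\big).
\]
In the embedding $\mathbf j$, the symbol $\psi_j$ stands for $\psi(s,r_j)$.

On $\mathscr Y$, the numbers $[c_k]_k$ and $[m]_k$ are the points of $[\psi_{k-1},\psi_k]$ nearest to $c_k$ and to $m$. If they differed, a number $c$ strictly between them would contradict Lemma \ref{lem_med}. Hence $F=\mathbf j\circ f$, and the two fibrations coincide.

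\subsection{Exceptional curves and Lagrangian spheres}

Let $1\le j\le n$. The function $w_j$ identifies the $(-2)$-curve $\mathcal D_j$ with $\mathbb P^1$, so $c_j$ takes every value on $\mathcal D_j^\an$. By (\ref{eq_D}), $m=[c_j]_j$ there. Therefore
\[
f(\mathcal D_j^\an)=\{0\}\times[r_{j-1},r_j].
\]
Now take an embedded path from $a_{j-1}$ to $a_j$ in $\{r_{j-1}\le|z|\le r_j\}$ that avoids the other roots. The part of $\{|u|=|v|\}$ lying over this path is a Lagrangian sphere in $X$, and $\pi$ maps it onto the same segment. When $r_{j-1}=r_j$, both the sphere and the curve lie in a single singular fiber.

\end{document}
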